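\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Finiteness of spherical $s$-distance $t$-designs]{Finiteness of spherical $s$-distance $t$-designs for $t \geq 2s-2$, $s \geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove that, in all dimensions $n\geq3$ taken together, there are only finitely many spherical $s$-distance $t$-designs with $t\geq 2s-2$ (Delsarte codes) and $s=5$ or $s\geq7$. We derive the same conclusion for $s=6$ from the $abc$ inequality. The results apply in particular to sharp configurations and to codes attaining the Levenshtein bound.
\end{abstract}

\maketitle

\section{Introduction}

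A spherical code is a finite subset $C$ of the unit sphere $\mathbb S^{n-1}\subset\mathbb R^n$. It is an $s$-distance set if $A(C)=\{\langle\xi,\eta\rangle:\xi,\eta\in C,\ \xi\ne\eta\}$ has $s$ elements. It is a spherical $t$-design if every polynomial of degree at most $t$ has the same mean over $C$ as over the sphere.

\begin{definition}
A {\it Delsarte code} is a spherical $s$-distance $t$-design with $t\geq2s-2$.
\end{definition}

Delsarte--Goethals--Seidel \cite{DGS} showed that $t\leq2s$ always holds and that Delsarte codes carry $Q$-polynomial association schemes. The class contains the tight designs, the codes attaining the Levenshtein bound \cite{Lev}, and the sharp configurations ($t\geq 2s-1$), which Cohn--Kumar \cite{CK} proved to be universally optimal. On the circle, regular polygons give examples for every $s$. For $n\geq3$, the only known example with $s\geq5$ consists of the minimal vectors of the Leech lattice and has $(s,t)=(6,11)$.

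Bannai--Damerell \cite{BD1,BD2} showed that there is no other tight design with $n\geq3$ and $t\geq8$ (for uniqueness see \cite{BSl}). The corresponding problem for all designs with $t$ close to $2s$ is raised, for example, by Bannai--Bannai \cite{BB}. The difficulty is that the inner products of a tight design are determined by $n$ and $t$, whereas those of a Delsarte code depend on two further parameters.

Boyvalenkov--Safaei \cite{BS1,BS2} examined the cases $(s,t)=(3,5)$ and $(4,7)$ by computer in finite ranges of dimensions. Suda \cite{Suda} and Lansdown--Martin--Munemasa--Suda--Tanaka \cite{LMMST} bounded $t$ when the scheme is also $P$-polynomial. Glazyrin--Nozaki \cite{GN} excluded, for fixed even $t\geq4$ and large $n$, designs with one point more than a tight design. Our starting point is the following general result.

\begin{theorem}[Boyvalenkov--Nozaki--Safaei \cite{BNS}]\label{rat}
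A Delsarte code with $n\geq3$ and $s\geq3$ has rational inner products, unless it is the icosahedron.
\end{theorem}

We pass from rationality to finiteness. By the {\it $abc$ inequality} we mean the assertion that $X+Y\ll_\varepsilon\operatorname{rad}(XY(X+Y))^{1+\varepsilon}$ for coprime positive integers $X,Y$ and every $\varepsilon>0$.

\begin{theorem}\label{main}
Consider Delsarte codes up to isometry, in all dimensions $n\geq3$.
\begin{enumerate}
\item[(a)] Only finitely many of them have $s=5$ or $s\geq7$.
\item[(b)] If the $abc$ inequality holds, only finitely many of them have $s=6$.
\end{enumerate}
\end{theorem}

An effective form of the $abc$ inequality, with a proof in Lean attributed to OpenAI, is quoted and used in \cite{Thue}. We have not examined that proof, so we keep the inequality as a hypothesis in (b). Part (a) is unconditional.

The proof uses the integrality of the intersection numbers at primes which divide denominators of the inner products. It shows that a certain factor of $|C|$ is divisible by more than its size allows. Newton polygons were applied to tight designs in \cite{BD1,BD2}, and Sawa--Uchida \cite{SU} used $2$-adic obstructions for rational quadrature formulas. Constructing a small integer-valued function of the parameters is Runge's method, which was applied to spherical designs in \cite{BBXYZ}.

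Section 2 develops the tools and settles $s\geq7$. Section 3 contains the additional arguments needed for $s=5$ and $6$. Section 4 gives consequences.

\section{The case $s\geq7$}

Throughout, $C\subset\mathbb S^{n-1}$ is a Delsarte code with $n\geq3$ and $s\geq5$. We write
\[
N=|C|,\quad A(C)=\{a_1,\dots,a_s\},\quad F(x)=\prod_{i=1}^s(x-a_i)=\sum_{l=0}^sf_lx^{s-l}.
\]
For fixed $n$ and $s$ there are finitely many such codes. Indeed, $N$ is bounded by the absolute bound, and the Gram matrix is a multiple of a primitive idempotent of an association scheme on $N$ points \cite{DGS}. So it suffices to bound $n$ in terms of $s$, and then to bound $s$. Implied constants may depend on $s$, except in Section \ref{bounds}.

\subsection{Parameters and integrality}

Let $\tau$ be the distribution of one coordinate on $\mathbb S^{n-1}$, and put $\gamma_k=k/(n+2k-2)$. The monic Gegenbauer polynomials for $\tau$ are
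\[
Q_l=\sum_k(-1)^k\binom l{2k}\frac{(2k-1)!!\;x^{l-2k}}{(n+2l-4)(n+2l-6)\cdots(n+2l-2k-2)}.
\]
Let $\widetilde Q_l$ be the same polynomial with $n+2$ in place of $n$. The monic orthogonal polynomials for $(1-x)\,d\tau$ are the Jacobi polynomials $P_l=\widetilde Q_l+\gamma_l\widetilde Q_{l-1}$, with parameters $(\frac{n-1}2,\frac{n-3}2)$. We use the standard values \cite{DGS,Sz} $\int P_l\,d\tau=\gamma_1\cdots\gamma_l$ and
\begin{equation}\label{values}
Q_l(1)=\prod_{i=1}^{l-1}\frac{n+i-2}{n+2i-2},\qquad
P_l(1)=(n+2l-1)\frac{n(n+1)\cdots(n+l-2)}{n(n+2)\cdots(n+2l-2)}.
\end{equation}
Set
\[
r=n+2s-4,\quad \omega_k=\frac{(-1)^k(2k-1)!!}{r(r-2)\cdots(r-2k+2)},\quad
\nu_i=\frac N{n(n+2)\cdots(n+2i-2)}.
\]

\begin{lemma}\label{par}
There are rational numbers $c,u$ such that
\begin{equation}\label{F}
F=Q_s-\frac urQ_{s-1}+c\gamma_{s-1}P_{s-2}.
\end{equation}
Explicitly,
\begin{equation}\label{coef}
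f_l=\frac1s\binom sl\omega_{\lceil l/2\rceil}\varphi_l,\qquad
\varphi_{2k}=s-2kc,\quad\varphi_{2k+1}=u+2kc.
\end{equation}
If we put
\begin{equation}\label{M}
M=(s-1)(n+2s-5)c+(n-1)(n+s-3-u),
\end{equation}
then
\begin{equation}\label{N}
F(1)=\frac{n(n+1)\cdots(n+s-4)}{n(n+2)\cdots(n+2s-4)}\,M=(s-1)!\,c\,\nu_{s-1}.
\end{equation}
Moreover, $0<M\ll n^2$, $0<c\ll1$ and $u\ll n$.
\end{lemma}

\begin{proof}
For $\xi\in C$ and $\deg f\leq2s-2$ we have $\sum_{\eta\in C}f(\langle\xi,\eta\rangle)=N\int f\,d\tau$. Hence $F$ is orthogonal, with respect to $(1-x)\,d\tau$, to all polynomials of degree at most $s-3$. The polynomials of degree at most $s$ with this property form a space with basis $Q_s,Q_{s-1},P_{s-2}$. This gives \eqref{F}, and \eqref{coef} follows by substitution. By Theorem \ref{rat}, $c$ and $u$ are rational.

The first equality in \eqref{N} comes from \eqref{values}, and the second from $F(1)=N\int F\,d\tau$. The estimates follow from $0<F(1)\leq2^s$, $u=r\sum a_i$, and the bound $N\geq\binom{n+s-2}{s-1}$ for $(2s-2)$-designs \cite{DGS}.
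\end{proof}

For polynomials $G,H$ of degree at most $s-1$, define $G\star H$ by
\[
(G\star H)(\langle\xi,\eta\rangle)=N\int_{\mathbb S^{n-1}}G(\langle\xi,\zeta\rangle)H(\langle\zeta,\eta\rangle)\,d\zeta,
\]
where $d\zeta$ is the uniform probability measure. By the formula for the moments of the sphere, $x^k\star x^l=0$ if $k+l$ is odd, and otherwise
\begin{equation}\label{star}
x^k\star x^l=\nu_{(k+l)/2}\,w_{kl}(x).
\end{equation}
Here the coefficient of $x^i$ in $w_{kl}$ counts the perfect matchings of a $k$-set together with an $l$-set which have $i$ edges between the two sets. Thus $w_{kl}\in\mathbb Z[x]$ has degree $\min(k,l)$, and $w_{kk}$ has leading coefficient $k!$.

Let $L_i=\prod_{l\ne i}(x-a_l)/(a_i-a_l)$.

\begin{lemma}\label{int}
All the numbers $(L_i\star L_j)(a_l)$ are integers.
\end{lemma}

\begin{proof}
The matrix $(L_i(\langle\xi,\eta\rangle))_{\xi,\eta\in C}$ equals $A_i+L_i(1)I$, where $A_i$ is the adjacency matrix of the inner product $a_i$. It is a combination of the primitive idempotents $E_0,\dots,E_{s-1}$, so it annihilates $E_s\neq0$. The rational number $-L_i(1)$ is therefore an eigenvalue of $A_i$, and hence an integer (compare \cite{Noz}). By the design property, $(L_i\star L_j)(a_l)$ is an entry of the product of two of these integer matrices.
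\end{proof}

\begin{definition}
Fix $s$. An {\it admissible system} consists of a field $K\supset\mathbb Q$, a valuation $v:K\to\mathbb R\cup\{\infty\}$, and elements $n,c,u,N,a_1,\dots,a_s\in K$ such that:
\begin{enumerate}
\item the $a_i$ are distinct, and $c$, $N$ and $n+i$ ($-1\leq i\leq2s$) are nonzero;
\item the relations \eqref{F}--\eqref{N} hold;
\item $v(n)\geq0$ and $v((L_i\star L_j)(a_l))\geq0$, with $\star$ defined by \eqref{star};
\item the residue characteristic is zero or exceeds a constant depending on $s$.
\end{enumerate}
\end{definition}

The constant in (4) is chosen so that the finitely many nonzero rational constants occurring below are units. A Delsarte code gives an admissible system at every large prime. The next lemma takes care of the small primes.

\begin{lemma}\label{transfer}
Let $\Phi$ be a polynomial over $\mathbb Q$ in $n,c,u$ and the $1/(n+i)$, $-1\leq i\leq 2s$. If $v(\Phi)\geq0$ for all admissible systems, then the values of $\Phi$ on Delsarte codes with $s$ distances have a common denominator. The same holds if both the systems and the codes are restricted by an additional polynomial equation.
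\end{lemma}

\begin{proof}
Let $\mathcal B$ be the finitely generated $\mathbb Q$-algebra defined by (1), (2) and the additional equation, if any. Let $\mathcal A$ be the subalgebra generated by $n$ and the $(L_i\star L_j)(a_l)$.

Work modulo a minimal prime of $\mathcal B$, with fraction field $K$. If $\Phi$ were not integral over $\mathcal A$, then $1/\Phi$ would lie in a maximal ideal of the Noetherian ring $\mathcal A[1/\Phi]$. The localization at this ideal is dominated by a discrete valuation ring of $K$ \cite[Tag 00PH]{St}. This would give an admissible system with $v(\Phi)<0$.

So $\Phi$ is integral over $\mathcal A$ modulo every minimal prime, and hence in $\mathcal B$. Let $D$ clear the rational coefficients in an equation of integral dependence. By Lemma \ref{int}, the value of $D\Phi$ on a code is an algebraic integer, and it is rational.
\end{proof}

\subsection{Valuations of the inner products}

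Fix an admissible system. Congruences refer to the maximal ideal unless stated otherwise. Put $y_i=\max(0,-v(a_i))$, and number the roots so that
\[
y_1\geq\dots\geq y_m>0=y_{m+1}=\dots=y_s.
\]
Define
\begin{gather*}
g=\prod_{i\leq m}(1-x/a_i),\qquad h=\prod_{i>m}(x-a_i),\qquad\sigma=\sum_i y_i=-\min_lv(f_l),\\
\lambda=-\min(0,v(c),v(u)),\qquad\mu=v(M)+\lambda\geq0.
\end{gather*}
Then $F$ is $gh$ times a constant of valuation $-\sigma$.

At most one of the numbers $n+i$, $-1\leq i\leq2s$, is a nonunit. We say that the system has {\it type $k$}, where $1\leq k\leq(s+1)/2$, if
\[
p:=v(r-2k+2)>0.
\]
If there is no such $k$, it has {\it type $0$} and we put $p=0$. The sequence $v(\nu_i)$ is nonincreasing. In type $k\geq1$, equation \eqref{N} gives
\begin{equation}\label{nu}
v(N)=v(M/c)\leq\mu,\qquad
v(\nu_i)=\begin{cases}v(N),&i<s-k,\\ v(N)-p,&s-k\leq i\leq s-1.\end{cases}
\end{equation}

\begin{lemma}\label{newton}
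Let the type be $k\geq1$.
\begin{enumerate}
\item[(a)] If $k\geq2$, then $\lambda\leq y_1+y_2$ and $(2k-3)y_3\leq\sigma-\lambda\leq p$. If also $v(u)=-\lambda$, then $\lambda\leq y_1$ and $y_2=y_{2k-1}\leq p/(2k-2)$.
\item[(b)] If $2k+1\leq s$, then $\sigma=\lambda+p$, and $m$ is the least $l\geq2k-1$ with $v(\varphi_l)=-\lambda$. We have $m\leq2k+1$, and $m\leq2k$ if $\lambda>0$.
\item[(c)] If $\lambda>0$ and $\mu>0$, then $v(u)=-\lambda$. If also $2k+1\leq s$, then $m=2k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{coef}, $v(f_l)=v(\varphi_l)$ for $l\leq2k-2$, and $v(f_l)=v(\varphi_l)-p$ for larger $l$. Also $-v(f_l)\leq y_1+\dots+y_l$, with equality when $y_l>y_{l+1}$ (put $y_{s+1}=0$).

(a) The bounds on $\lambda$ follow by taking $l=1,2$. If $y_3>0$, let $l$ be the last index with $y_l=y_3$. Then $\sigma\geq-v(f_l)\geq\lambda+(l-2)y_3>\lambda$, which forces $l\geq2k-1$. The argument for $y_2$ is the same.

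(b) The numbers $1,c,u$ are rational combinations of $\varphi_{2k-1},\varphi_{2k},\varphi_{2k+1}$, and $c,u$ are rational combinations of $1,\varphi_{2k-1},\varphi_{2k}$.

(c) In \eqref{M} both $n+2s-5$ and $n-1$ are units. So $\mu>0$ forces $v(u)=v(c)=-\lambda$ and $(n-1)u/c\equiv(s-1)(n+2s-5)$. Since $n\equiv2k+2-2s$, this gives $(n-1)\varphi_{2k-1}/c\equiv(2k-1)(2k-1-s)$. Now apply (b).
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{test}
Let $1\leq e\leq m$ and $1\leq i\leq s-1-e$. Write $\prod_{l\leq e}(1-x/a_l)=\sum_d g_dx^d$.
\begin{enumerate}
\item[(a)] Assume that $v(\nu_{i+d}g_d)>v(\nu_i)$ for $1\leq d\leq e$, which is automatic if $v(\nu_{i+e})=v(\nu_i)$. If $W$ is monic and integral of degree $i$, and $v(W(a_l))\geq\theta$ for all $l>e$, then $v(\nu_i)\geq iy_e+2\theta$. In particular, $W=x^i$ gives
\[v(\nu_i)\geq i(y_e-2y_{e+1}).\]
\item[(b)] Let $e=2$ and $v(\nu_{i+2})=v(\nu_i)$. Suppose that $v(a_l-z)\geq-\eta$ for all $l>2$, where $z\in\{0,1\}$ and $\eta\leq y_2$. Then
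\[v(\nu_i)\geq iy_1-y_2-(2i-1)\eta.\]
If $y_1<2y_2$, then also $v(\nu_i)\geq i(y_1-2\eta)$.
\item[(c)] We have $v(\nu_i)\geq-iy_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $G$ and $H$ in the basis $L_1,\dots,L_s$, we obtain for every root $a$ of $F$
\begin{equation}\label{key}
v((G\star H)(a))\geq\min_lv(G(a_l))+\min_lv(H(a_l)).
\end{equation}
Let $G_k,H_l$ denote coefficients. By \eqref{star}, $(G\star H)(a)$ is a sum of terms indexed by pairs $(k,l)$ of equal parity. If $v(a)=-y<0$, the term $(k,l)$ has valuation at least
\[
v(\nu_{(k+l)/2})+v(G_k)+v(H_l)-y\min(k,l),
\]
with equality when $k=l$. In each case below, the term $(i,i)$ has strictly smaller valuation than all the others, and \eqref{key} gives the claim.

(a) Take $G=H=W\sum g_dx^d$ and $a=a_e$. The right side of \eqref{key} is at least $2\theta$. The coefficients of $G$ are integral, $G_i$ is a unit, and $v(G_{i+d})\geq dy_e$. So $v(G_l)-ly_e\geq-iy_e$, strictly for $l<i$. By the assumption, $v(\nu_kG_k)\geq v(\nu_i)$, strictly for $k>i$. These two inequalities cover all terms with $k\geq l$.

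(b) Take $G=(x-z)^i\sum g_dx^d$ and $a=a_1$. Then $v(G_i)=0$, $v(G_{i+1})\geq y_2$ and $v(G_{i+2})=y_1+y_2$. If $y_1<2y_2$, the choice $H=G$ proves the second claim. This implies the first claim when $y_1=y_2$.

If $y_1>y_2$, take $H=G/(x-z)$, so that $v(H_i)=y_2$ and $v(H_{i+1})=y_1+y_2$. After subtracting $v(\nu_i)$, the term $(i,i)$ has valuation $y_2-iy_1$. The terms $(i+1,i+1)$ and $(i+2,i)$ have valuation at least $2y_2-iy_1$, and the others at least $y_1-iy_1$.

(c) Take $G=H=x^i$ and $a=a_1$.
\end{proof}

\subsection{Divisibility of $M$}

We now bound $v(M)$ from below in each type. In type $0$ we always have $\sigma=\lambda$.

\begin{lemma}\label{regular}
Suppose that $\sigma=\lambda$ and that the type is not $1$ or $2$. Then $v(M)\geq p$. If $s=5$, then $v(M)\geq p+\lambda/2$.
\end{lemma}

\begin{proof}
Let $p'$ be the sum of $v(n+i)$ over odd $i$ with $1\leq i\leq s-4$. Then $pp'=0$, and $v(F(1))=v(M)+p'-p$ by \eqref{N}. If $\lambda=0$, both $M$ and $F(1)$ are integral and we are done.

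Let $\lambda>0$. Then $y_1+y_2=\lambda$, and either $m=1$, or $m=2$ and $v(u)>v(c)=-\lambda$. By \eqref{N},
\[
v(\nu_{s-3})=v(\nu_{s-1})\leq\mu+p'-p=v(h(1)).
\]

We claim that some root $b$ of $h$ satisfies $2v(h'(b))\geq p'$. We may assume $p'>0$. By \eqref{values}, the three polynomials on the right of \eqref{F} have valuation at least $p'$ at $x=-1$. So do their derivatives, because the Jacobi differential equation at $-1$ expresses $n-1$ times the derivative as an integral multiple of the value. Hence $v(h(-1))\geq p'$ and $v(h'(-1))\geq p'$. Choose $b$ with $\delta=v(b+1)$ maximal. The product formula for $h'(b)$ gives $v(h'(b))\geq p'-\delta$, and comparison with $h'(-1)$ gives $v(h'(b))\geq\min(p',\delta)$. The claim follows.

Lemma \ref{test}(a) with $e=m$ and $W=h/(x-b)$ now gives
\[\mu-p\geq(s-1-m)y_m.\]
This settles $m=1$. If $m=2$, then $\mu>0$, so \eqref{M} shows that $v(n+2s-5)>0$. Thus $p=p'=0$. For $s\geq6$, Lemma \ref{test}(b) with $z=\eta=0$ gives $\mu\geq(s-3)y_1-y_2\geq\lambda$.

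It remains to treat $s=5$, $m=2$. Here $\mu\geq2y_2$ and $v(u/c)\geq y_2$, so $v(n+5)\geq y_2$ by \eqref{M}. At $n=-5$ we have $P_3=(x-1)^3$. Dividing \eqref{F} by $c$, we see that all coefficients of $h-(x-1)^3$ have valuation at least $y_2$. Since $v(h(1))=\mu\geq2y_2$, every root $b$ of $h$ has $v(b-1)\geq y_2/2$.

Apply Lemma \ref{test}(b) with $i=2$, $z=1$ and $\eta=-y_2/2$. If $y_1<2y_2$, it gives $\mu\geq2\lambda$. Otherwise it gives $\mu\geq2y_1+y_2/2\geq3\lambda/2$.
\end{proof}

\begin{lemma}\label{one}
In type $1$, one of the following holds:
\begin{enumerate}
\item[(i)] $m=1$ and $v(N)\geq(s-3)(p+\lambda)$;
\item[(ii)] $m=2$, $\lambda=0$, $y_1+y_2=p$ and $v(N)\geq(s-1)y_1-p$.
\end{enumerate}
In particular, $v(M)\geq(s-3)p/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{newton}(b), $1\leq m\leq3$.

{\sl Case 1.} $m=1$. Apply Lemma \ref{test}(a) with $i=s-3$.

{\sl Case 2.} $m=2$. Lemma \ref{test}(a) with $e=2$, $i=1$ gives $\mu>0$. By Lemma \ref{newton}(c), $\lambda=0$. Thus $u\equiv M\equiv0$, so $c\equiv2s-3$ and
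\[ra_1a_2\equiv rf_2\equiv\tfrac32(s-1)(s-2).\]
Take $G=x^{s-3}g$ and a root $a$ with $v(a)=-y_1$. Divide $(G\star G)(a)$ by $(s-3)!\,\nu_{s-3}a^{s-3}$. Up to factors congruent to $1$, the three diagonal terms become $1$, a term of valuation at least $2y_2-y_1$, and
\[
T(a)=\frac{(s-1)(s-2)a^2}{(r-2)r\,(a_1a_2)^2},\qquad v(T(a))=2y_2-p.
\]
The off-diagonal terms have positive valuation.

If $y_1>y_2$, then $T(a)$ dominates and \eqref{key} gives (ii). If $y_1=y_2$, then $T(a_1)T(a_2)\equiv1/9$. So $1+T(a)$ is a unit for at least one of the two roots, and \eqref{key} again gives (ii).

{\sl Case 3.} $m=3$. Then $\lambda=0$, $u\equiv0$ and $c\equiv s/2$, so $M$ and $N$ are units. For $s\geq6$ this contradicts Lemma \ref{test}(a) with $e=3$, $i=1$.

For $s=5$, take $G=xg$ and a root $a$ with $v(a)=-y_3$. The estimates in the proof of Lemma \ref{test}(a) apply to all terms except $(4,4)$, and give
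\[
\frac{(G\star G)(a)}{\nu_1a}\equiv1+T(a),\qquad T(a)=\frac{24a^3}{(n+2)(n+4)r\,(a_1a_2a_3)^2}.
\]
Here $v(T(a))=p-3y_3\geq0$. By \eqref{key}, $T(a)\equiv-1$. Hence $y_1=y_2=y_3$, and $T(a)\equiv-1$ for all three roots. But $ra_1a_2a_3\equiv-rf_3\equiv15$, so $T(a_1)T(a_2)T(a_3)\equiv1/125$, a contradiction.
\end{proof}

\begin{lemma}\label{u}
If the type is $k\geq2$, $3k\leq s+1$ and $\lambda>0$, then $v(u)=-\lambda$.
\end{lemma}

\begin{proof}
Otherwise $m=2k-1$ and $\mu=0$ by Lemma \ref{newton}. The top coefficient of $g$ has valuation $\lambda+p>p$. The next one is $\pm(a_1+\dots+a_m)/(a_1\cdots a_m)$, and it also has valuation greater than $p$, because $v(f_1)>-\lambda$. Since $m-1<s-k$, Lemma \ref{test}(a) applies with $e=m$, $i=1$. It gives $\mu>0$, a contradiction.
\end{proof}

\begin{lemma}\label{other}
In type $k\geq2$ we have $v(M)\geq-\varepsilon_kp$, where
\[
\varepsilon_k=\begin{cases}\frac1{k-1}-\frac1{s-k},&3k\in\{s,s+1\},\\[2pt] \frac78,&3k\in\{s+2,s+3\},\\[2pt] 0,&\text{otherwise.}\end{cases}
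\]
If $s$ is odd and $k=(s+1)/2$, then $\sigma=\lambda$, and hence $v(M)\geq p$.
\end{lemma}

\begin{proof}
Put $i=s-k$ and $D=(\mu-p)/i$, so that $v(\nu_i)\leq iD$ by \eqref{nu}. Whenever $m\geq1$, Lemma \ref{test}(a) with $e=1$ gives
\begin{equation}\label{y1}
y_1\leq2y_2+D.
\end{equation}

{\sl Case 1.} $3k\leq s+1$. We may assume $\lambda>0$. By Lemmas \ref{u} and \ref{newton}(a), $\lambda\leq y_1$ and $2y_2\leq p/(k-1)$. Then \eqref{y1} gives $\lambda\leq p/(k-1)-p/i+\mu$, which is the claim for $3k\geq s$.

Let $3k\leq s-1$. Then $m\leq2k<s-k$, and the top coefficient of $g$ has valuation greater than $p$. Lemma \ref{test}(a) with $e=m$ and $W=x$ gives $\mu>0$, so $m=2k-1$. The lemma now applies with $W=x^2$ and gives $\mu\geq2y_m=2y_2$. If $y_1\leq2y_2$, then $\mu\geq\lambda$. Otherwise \eqref{y1} gives $\mu\geq p+y_1-2y_2\geq\lambda$.

{\sl Case 2.} $3k\geq s+2$. Then $k\geq3$. By Lemma \ref{regular} we may assume $\sigma>\lambda$, so that $m\geq2k-1$. Lemma \ref{test} gives
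\begin{equation}\label{y2}
-y_1\leq D,\qquad y_2\leq2y_3+D,\qquad iy_1\leq y_2+(2i-1)y_3+iD.
\end{equation}
Together with \eqref{y1}, the first two inequalities show that
\begin{equation}\label{D}
0\leq y_1+D\leq2(y_2+D)\leq4(y_3+D).
\end{equation}

Suppose that $k=(s+1)/2$. Then $\sigma=p-v(\varphi_s)$, and $M-(s-2)\varphi_s$ is $n+s-3$ times an integral combination of $1,c,u$. As $\sigma>\lambda$, we get $v(M)=v(\varphi_s)$, that is, $p-\mu=\sigma-\lambda$. Now \eqref{D} and Lemma \ref{newton}(a) give $\sigma-\lambda\leq iy_3\leq i(\sigma-\lambda)/(s-2)$. This is impossible, since $i=(s-1)/2<s-2$. The last assertion of the lemma follows.

Suppose that $3k\geq s+4$, so that $i<2k-3$, and that $\lambda>0$. By \eqref{D}, $\mu\geq p-iy_3>0$. Hence $v(u)=-\lambda$, and
\[v(M)\geq p+iD-(2y_2+D)\geq p-(i+1)y_2\geq0.\]

Finally, let $3k\in\{s+2,s+3\}$, so that $i\in\{2k-2,2k-3\}$ and $i\geq3$. By \eqref{y2},
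\[
\lambda\leq y_1+y_2\leq(4+\tfrac1i)y_3+(2+\tfrac1i)D
\leq\mu+\Bigl(\frac{4+1/i}{2k-3}-\frac{2+1/i}i\Bigr)p.
\]
The coefficient of $p$ is $2/i\leq2/3$ if $i=2k-3$. If $i=2k-2$, it is $41/48$ for $i=4$ and less than $5/6$ for $i\geq6$.
\end{proof}

\begin{theorem}\label{seven}
For each $s\geq7$, the dimension of a Delsarte code with $s$ distances is bounded.
\end{theorem}

\begin{proof}
Let $\delta=1$ for odd $s$ and $\delta=0$ for even $s$. Put
\[
\Psi=\frac{M\prod_{k\geq2}(r-2k+2)^{\varepsilon_k}}{r^{(s-3)/2}(n+s-3)^\delta},
\]
and let $\Phi$ be a positive power of $\Psi$ in which all exponents are integers. Lemmas \ref{regular}, \ref{one} and \ref{other} give $v(\Phi)\geq0$ for all admissible systems. On codes $\Phi$ is positive, so by Lemma \ref{transfer} it is bounded away from zero.

On the other hand, $\Psi\ll n^\kappa$ with $\kappa=2+\sum\varepsilon_k-(s-3)/2-\delta$. For $s=7$ we have $\kappa=-1/8$, and for $s=8$ we have $\kappa=-1/5$. For $s\geq9$ we have $\kappa\leq2+\frac12+\frac78-\frac72<0$. Hence $n$ is bounded.
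\end{proof}

\subsection{The number of distances}\label{bounds}

\begin{theorem}\label{sbound}
The number of distances of a Delsarte code with $n\geq3$ is bounded by an absolute constant.
\end{theorem}

\begin{proof}
All constants in this proof are absolute. The polynomial $F$ is a combination of $P_s,P_{s-1},P_{s-2}$. By the recurrence and differentiation formulas for Jacobi polynomials \cite[\S4.5]{Sz} and the Jacobi equation,
\[
F=AP_{s-1}+BP_{s-1}',\qquad(1-x^2)F'=A_1P_{s-1}+B_1P_{s-1}',
\]
where $A,B,A_1,B_1\in\mathbb Q[x]$ have bounded degree. If $AB_1=A_1B$, then $F'/F$ has bounded degree, so $s$ is bounded.

Otherwise the map $Y\mapsto AY+BY'$ sends two independent solutions of the Jacobi equation to functions whose Wronskian is a nonzero constant times
\[(AB_1-A_1B)(1-x)^{-(n+3)/2}(1+x)^{-(n+1)/2}.\]
Consequently
\begin{equation}\label{ode}
F''+UF'+VF=0,\qquad U=\sum_{z\in\Sigma}\frac{e_z}{x-z},\quad e_z\in\tfrac12\mathbb Z,
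\end{equation}
where $V$ is a rational function of bounded degree. Here $\Sigma\subset\overline{\mathbb Q}_2$ is a nonempty set of bounded size. We take it to contain the zeros and poles of $V$ if $V\neq0$. Let $|\cdot|$ be the $2$-adic absolute value, and put $\rho(a)=\min_{z\in\Sigma}|a-z|$. By Theorem \ref{rat}, the roots of $F$ lie in $\mathbb Q_2$.

We claim that distinct roots satisfy $|a-a'|\geq\rho(a)/4$. If not, choose a closest pair of roots in the disc $|x-a|<\rho(a)/4$, on which $\rho$ is constant, and call it $a,a'$ again. Three points of $\mathbb Q_2$ are never equidistant, so all other roots are farther from $a$ than $a'$ is. Equation \eqref{ode} at $a$ is the Stieltjes relation $\sum_{a_l\neq a}2/(a-a_l)=-U(a)$. It gives $1/(2|a-a'|)\leq2/\rho(a)$, a contradiction.

It follows that, for each $z\in\Sigma$ and each $\rho$, at most $8$ roots satisfy $\rho(a)=|a-z|=\rho$. The numbers $|z'-z|$, $z'\in\Sigma$, cut $(0,\infty)$ into boundedly many open intervals. If $|a-z|$ lies in one of these intervals $I$, then $\rho(a)=|a-z|$. It therefore suffices to bound the number $T$ of distinct values $\rho_1<\dots<\rho_T$ of $|a_l-z|$ in $I$. All of them except possibly $\rho_1$ are distances between roots, and hence powers of $2$.

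Let $T\geq4$, $j=\lfloor T/2\rfloor$, $\epsilon=2^{-T/2}$, $X=x-z$ and $\vartheta=X\,d/dX$. We use the multiplicative Gauss norms $\|\sum b_lX^l\|_\rho=\max|b_l|\rho^l$. Equation \eqref{ode} reads
\[\vartheta(\vartheta-1)F+XU\,\vartheta F+X^2VF=0.\]
Since $\|XU\|_\rho\leq2$ and $\vartheta$ does not increase norms, $\|X^2V\|_\rho\leq2$ for all $\rho\in I$.

At the radii $\rho_j$ and $\rho_{j+1}$, each factor $x-z'$ equals $X(1+O(\epsilon))$ or $(z-z')(1+O(\epsilon))$, according as $|z'-z|$ lies below or above $I$. At both radii we therefore have
\[XU=\alpha+O(\epsilon),\qquad X^2V=\beta X^d(1+O(\epsilon)),\]
with the same $\alpha,\beta,d$. If $d\neq0$, the bound $|\beta|\rho^d\leq2$ on $I$ gives $X^2V=O(\epsilon)$, and we replace $\beta$ by $0$. Putting $\chi(l)=l(l-1)+\alpha l+\beta$, we obtain $\|\chi(\vartheta)F\|\ll\epsilon\|F\|$ at both radii.

Thus $|\chi(l)|\ll\epsilon$ whenever the term $X^l$ of $F$ attains the norm at one of these radii. This happens for the three integers $l_0<l_1<l_2$ which count the roots with $|a-z|<\rho_j$, $|a-z|\leq\rho_j$ and $|a-z|\leq\rho_{j+1}$. They satisfy $l_2-l_0\leq16$, and the second divided difference of $\chi$ at these points equals $1$. Hence $1\ll\epsilon$, and $T$ is bounded.
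\end{proof}

Theorems \ref{seven} and \ref{sbound} prove Theorem \ref{main} for $s\geq7$.

\section{The cases $s=5,6$}

For these two values, the exponent $\kappa$ in the proof of Theorem \ref{seven} is not negative. We use in addition that the $y_i$ are integers when $v$ is the usual valuation of $\mathbb Q$ at a prime.

\subsection{The case $s=5$}

Types $1$, $2$ and $3$ correspond to $n+6$, $n+4$ and $n+2$.

\begin{lemma}\label{fivetwo}
If $s=5$ and the type is $2$, then $\mu\geq3\lambda-p$.
\end{lemma}

\begin{proof}
Suppose that $\mu<3\lambda-p$. Then $\lambda>0$, and Lemmas \ref{u} and \ref{newton} give $v(u)=-\lambda$, $y_1\geq\lambda$ and $m\leq4$.

The polynomial $G=gh/(x-a_5)=\sum G_lx^l$ has integral coefficients and integral values at all roots of $F$. Dividing $F$ by $x-a_5$ shows that $v(G_4)=\lambda+p$, $v(G_3)=p$ and $v(G_2)\geq p$. By \eqref{star}, the polynomial $\psi=(G\star G-24\nu_4G_4G)/N$ is cubic, and its coefficients satisfy
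\[
v(\psi_3)=p,\quad v(\psi_2)\geq p,\quad v(\psi_1)\geq\min(p,v(G_1)),\quad v(\psi_0)\geq0.
\]

Let $a$ be any root with $v(a)=-y_1$. Since $G(a)=0$, \eqref{key} gives $v(\psi(a))\geq-\mu>p-3y_1$. Only $\psi_1a$ can cancel the term $\psi_3a^3$, so $\psi_3a^2/\psi_1\equiv-1$. Therefore $v(G_1)\leq p-2y_1$, and $a/a_1\equiv\pm1$ for all such roots $a$.

The monic integral polynomial $G(a_1X)/(G_4a_1^4)$ reduces to $X^4+\alpha X^3+\beta X$, and $1$ is a root of the reduction. If $y_1>\lambda$, then $\alpha=0$, so $\beta\neq0$. If $y_1=\lambda$, the bound on $v(G_1)$ gives $\beta\neq0$. Thus all three roots of $X^3+\alpha X^2+\beta$ are $\pm1$. Their second elementary symmetric function is then $3$ or $-1$, whereas it must vanish.
\end{proof}

\begin{theorem}\label{five}
The dimension of a Delsarte code with $s=5$ is bounded.
\end{theorem}

\begin{proof}
Put
\[
w=\frac{u+4c}{n+2},\qquad H=\frac M{(n+2)(n+6)},\qquad Z=8c-7(1-w).
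\]
These quantities are bounded on codes by Lemma \ref{par}, and $H>0$. From \eqref{M} we get $M=(n+2)(8c+(n-1)(1-w))$, that is,
\begin{equation}\label{Z}
Z=(n+6)(H-1+w).
\end{equation}
Every admissible system has $v(w)\geq-\lambda$; in type $3$ this follows from $\sigma=\lambda$. Hence $v(Z)\geq-\lambda$. We claim that
\[\Phi=H^2Z\,\frac{n+4}{n+6}\]
always satisfies $v(\Phi)\geq0$.

In types $0$ and $3$, Lemma \ref{regular} gives $v(H)\geq\lambda/2$, which suffices. In type $2$ we have $v(\Phi)\geq\mu+(\mu-3\lambda+p)\geq0$, and $v(\Phi)=0$ forces $p=3\lambda$.

In type $1$ we have $v(H)\geq0$, so $v(Z)\geq p-\lambda$ by \eqref{Z}. In case (i) of Lemma \ref{one}, $v(H)\geq p+\lambda$, so $v(\Phi)>0$. In case (ii), $v(\Phi)\geq2v(H)\geq4(2y_1-p)\geq0$. Thus in type $1$, $v(\Phi)=0$ forces $p=2y_1$.

{\sl Case 1.} $Z\neq0$. On codes, $\Phi$ is nonzero and bounded, so by Lemma \ref{transfer} it takes finitely many values. It is therefore a unit at all primes outside a fixed finite set. By the equality conditions above, at all sufficiently large primes the valuation of $n+6$ is even and that of $n+4$ is divisible by $3$.

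Hence $n+6=AX^2$ and $n+4=BY^3$ with integers $X,Y$, where $A,B$ lie in a fixed finite set of positive integers. Each curve $AX^2=BY^3+2$ has genus one and finitely many integer points \cite{Baker}. So $n$ is bounded.

{\sl Case 2.} $Z=0$. Then $H=1-w=8c/7$ and $N=n(n+1)(n+2)(n+6)/21$. Consider an admissible system with $Z=0$.

In types $0$ and $3$ we have $v(c)=v(H)\geq0$. In type $2$, if $\lambda>0$, then $v(c)=-\lambda$ and $\mu=0$; so $v(c)\geq-p/3$ by Lemma \ref{fivetwo}. In type $1$ we have $v(N)=p$, so Lemma \ref{one} gives $\lambda=0$ and $y_1=p/2$. Hence $v(u)\geq p/2$. Since $u\equiv4(c-7)/7$ modulo $n+6$, also $v(c-7)\geq p/2$.

By Lemma \ref{transfer}, the values of $(c-7)^6(n+4)^2/(n+6)^3$ on these codes have a common denominator. They are $O(1/n)$, so $c=7$ for large $n$. But then $a_1+\dots+a_5=u/r=-7$, which is impossible.
\end{proof}

This completes the proof of Theorem \ref{main}(a).

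\subsection{The case $s=6$}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Types $1$, $2$ and $3$ correspond to $n+8$, $n+6$ and $n+4$. Let $R$ be the radical of $(n+4)(n+6)(n+8)$. We claim that at every sufficiently large prime
\begin{equation}\label{six}
v(M)\geq3v(R)-\tfrac74v(n+6)-2v(n+4).
\end{equation}
In type $0$ this is Lemma \ref{regular}. In type $1$, Lemma \ref{one} gives either $v(M)\geq3p$, or $p\geq2$ and $v(M)\geq3p/2$. In both cases $v(M)\geq3$.

In type $2$ we have $v(M)\geq-3p/4$, which proves \eqref{six} for $p\geq3$. Let $p\leq2$. Since $\lambda+p=\sigma\geq m\geq3$, we have $\lambda>0$, and so $y_1\geq\lambda$ by Lemma \ref{u}. It follows that $p=2$, $m=3$ and $y_2=y_3=1$. Lemma \ref{test}(a) with $(e,i)=(3,1)$ and $(1,4)$ gives $\mu\geq\max(1,4\lambda-6)\geq\lambda$. Thus $v(M)\geq0$, and \eqref{six} holds.

In type $3$, if $\sigma=\lambda$, then $v(M)\geq p\geq3-2p$. Otherwise $m\geq5$, so $p\geq3y_3\geq3$ and $v(M)\geq-7p/8\geq3-2p$. This proves the claim.

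By Lemmas \ref{regular}, \ref{one} and \ref{other}, Lemma \ref{transfer} applies to $M(n+4)(n+6)$. So \eqref{six} also holds at the finitely many small primes, up to an additive constant. Taking the product over all primes, we get
\[n^2\gg M\gg R^3n^{-15/4},\qquad\text{that is,}\qquad R\ll n^{23/12}.\]
Now apply the $abc$ inequality to $4+(n+4)(n+8)=(n+6)^2$, divided by its common factor $1$ or $4$. It gives $R\gg_\varepsilon n^{2-\varepsilon}$. Hence $n$ is bounded.
\end{proof}

\section{Consequences and reformulations}

Sharp configurations are Delsarte codes by definition. A code attaining the Levenshtein bound $L_t$ is a $t$-design with at most $t/2+1$ distances \cite{Lev}, so it is a Delsarte code as well.

\begin{corollary}
The strength of sharp configurations in dimensions $n\geq3$ is bounded by an absolute constant, and only finitely many of them have $s=5$ or $s\geq7$. Only finitely many codes with $n\geq3$ attain a Levenshtein bound $L_t$ with $t\geq12$.
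\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}(a) and $t\leq2s$. A $12$-design with $s\leq6$ would be tight, which is excluded by \cite{BD1}. This gives the second assertion.
\end{proof}

Similarly, an $8$-design with $n\geq3$ has $s\geq5$. We obtain the following form of the main result.

\begin{corollary}
Assume the $abc$ inequality. Only finitely many Delsarte codes with $n\geq3$ are $8$-designs. In all sufficiently large dimensions, every Delsarte code, and in particular every sharp configuration, has $s\leq4$ and $t\leq7$.
\end{corollary}

\begin{remark}
Tight $7$-designs have $s=4$, so extending Theorem \ref{main} to $s=4$ would settle the open problem of their finiteness. We have not computed the bounds on $n$ and $s$ which our proofs give. In particular, we do not prove that the Leech configuration is the only Delsarte code with $n\geq3$ and $s\geq5$.
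\end{remark}

\end{document}
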